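\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\ov}{\overline}

\title{First order logics that cannot be finitely displayed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the constant-domain first-order logics of the frames for $\mathbf{S4.2}$, for the logic $\mathbf{KC}$ of weak excluded middle, and for the relevant logic $\mathbf{R}$ are not finitely axiomatizable. The same holds for the frames of every proper extension of intuitionistic logic contained in $\mathbf{KC}$, and for every class of frames which contains the random digraph and validates a formula outside $\mathbf{KD}$. In particular, we determine exactly which Lemmon--Scott axioms give a finitely axiomatizable constant-domain logic. The results persist if one allows inference rules, quantifier blocks of arbitrary length, adjoint modalities, Boolean negation and the global modality. Hence none of these logics has a finite proper display calculus built on such connectives.

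\

{\em Math.~Subject Class.} 03B45, 03B47, 03B55, 03C90, 03F03, 03G15.
\end{abstract}

\section{Introduction}

Much of the appeal of display calculi lies in their modularity. A frame condition such as confluence corresponds to an axiom, and the axiom to a structural rule, which can be added to a base calculus without disturbing cut elimination \cite{Kracht,GMPTZ}:
\[
wRu\wedge wRv\to\exists s\,(uRs\wedge vRs),\qquad
\Diamond\Box p\to\Box\Diamond p,\qquad
\frac{\hat\Diamond\hat\blacklozenge X\vdash Y}{\hat\blacklozenge\hat\Diamond X\vdash Y}.
\]
Balco, Greco, Kurz, Moshier, Palmigiano and Tzimoulis \cite{DFO} bring the quantifiers within the scope of this method. They propose their calculus $\mathrm{D.FO}$ as a modular base for first-order modal and intermediate logics, in which the constant domain axiom is one more structural rule. One would then like to obtain the first-order logic of a class of frames by joining the rules for the frames to the rules for the quantifiers.

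With constant domains, the corresponding axiomatic recipe succeeds for subframe logics, and so for the familiar universal frame conditions \cite{Shimura,TanakaOno}. It can fail when a condition asserts that a world exists. Ghilardi \cite{Ghilardi89} and Shehtman and Skvortsov \cite{ShSk} showed that it fails for $\mathbf{KC}$. It fails for $\mathbf{S4.2}$ \cite{ShSk,Cresswell}, and Fine \cite{Fine} showed that it fails for $\mathbf{R}$. Incompleteness theorems for whole families of logics are proved in \cite{Ghilardi91}.

Each of these theorems says that one particular list of axioms misses a valid formula. They leave open whether finitely many further axioms or rules would close the gap. In the three examples the frames form an elementary class, so the valid formulas are recursively enumerable and there is no computational obstacle. To our knowledge the question has remained open in all three. The closest negative results concern expanding domains over a fixed finite tree \cite{Skvortsov} and propositional products of modal logics \cite{KuMa}.

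We show that the gap cannot be closed, and that this is a general phenomenon. There is no finite calculus for the constant-domain logic of
\begin{enumerate}
\item any class of frames which contains the random digraph and validates a modal formula outside $\mathbf{KD}$ (Theorem \ref{thm:modal});
\item the frames of any modal logic $L$ with $\mathbf{S4}\subsetneq L\subseteq\mathbf{S4.2}$, or of any intermediate logic $L$ with $\mathbf{IPC}\subsetneq L\subseteq\mathbf{KC}$ (Corollary \ref{cor:intervals});
\item the Routley--Meyer frames for $\mathbf{R}$ (Theorem \ref{thm:relevant}).
\end{enumerate}
For each Lemmon--Scott axiom we obtain a dichotomy: either the modular axiomatization is already complete, or no finite calculus is (Corollary \ref{cor:LS}). We make no claim of novelty for the mere incompleteness of the logics concerned. What is new is that it cannot be finitely repaired.

All three results come from one construction. Its individuals form a tree of height $N$, and each leaf carries a partial homomorphism from the frame into a fixed finite frame. A sentence says that any finitely many worlds lie in the domain of one of these maps, and this is incompatible with the frame condition. However, a suitable leaf can be located only by descending the tree one level at a time, consulting different worlds in turn. A finite calculus can account for only boundedly many such steps.

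The use of permutations of the domain to make an axiom hold on a frame which violates its correspondent goes back to Fine \cite{Fine}, and is closely related to the presheaf models of \cite{Ghilardi89}. Our games on networks are adapted from Hirsch and Hodkinson \cite{HH}, and the strategy of better and better counterexamples is that of Monk \cite{Monk}. The propositional logic of the random frame is studied in \cite{GoKa}.

Section \ref{sec:prel} fixes the notion of a finite calculus. Section \ref{sec:games} reduces the soundness of such a calculus in a model to a game of finite length. In Section \ref{sec:models} we construct the models and win the game. In Section \ref{sec:results} we derive the results listed above, and in Section \ref{sec:concl} we discuss their scope.

\section{Preliminaries on constant-domain logics}\label{sec:prel}

Since our results are negative, we choose a language and a notion of rule which are as generous as possible.

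\paragraph{Models.} Fix $r\geq 2$. A \emph{frame} is a pair $(X,R)$, where $X$ is a nonempty set of worlds and $R\subseteq X^r$. The tuples in $R$ are called \emph{related}. Subframes are induced substructures. A \emph{model} consists of a frame, a nonempty domain $D$ common to all worlds, and a subset of $X\times D^n$ for each $n$-ary predicate letter.

\paragraph{Language.} The language $\cL$ has predicate letters of all arities, equality, the Boolean connectives, the quantifiers, the global modality $\E$ (``at some world'') with dual $\U$, and $(r-1)$-ary connectives $\Diamond_1,\dots,\Diamond_r$. Under a given assignment,
\[
w\models\Diamond_i(\varphi_j)_{j\neq i}\iff
\text{some }(w_1,\dots,w_r)\in R\text{ has }w_i=w\text{ and }w_j\models\varphi_j\text{ for all }j\neq i.
\]
A formula is \emph{true} in a model if it holds at all worlds under all assignments. It is \emph{valid} on a class $\cK$ of frames if it is true in all models on these frames.

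For $r=2$ we write $\Diamond$ for $\Diamond_1$ and $\Box$ for its dual; $\Diamond_2$ is the adjoint $\blacklozenge$. The \emph{first-order modal logic of $\cK$} consists of the valid formulas in which $\blacklozenge$, $\E$ and equality do not occur. If $\cK$ consists of posets, its \emph{first-order intermediate logic} is the set of valid equality-free intuitionistic formulas. We regard these as $\cL$-formulas through the G\"odel translation.

\paragraph{Rules.} A \emph{rule} is a figure $\varphi_1,\dots,\varphi_k/\varphi_0$ of $\cL$-formulas, where $k\geq0$. It is \emph{sound} on $\cK$ if it preserves truth in every model on a frame in $\cK$. Equivalently, its \emph{associated sentence}
\[
(\U\forall\ov x\,\varphi_1\wedge\dots\wedge\U\forall\ov x\,\varphi_k)\to\forall\ov x\,\varphi_0
\]
is valid on $\cK$, where $\ov x$ lists the free variables of the rule.

An \emph{instance} of a rule or sentence is formed as follows. Choose $\ell\geq1$ and replace the variables by pairwise disjoint blocks of $\ell$ variables, reading equality componentwise. Then replace each predicate letter uniformly by an $\cL$-formula, which may have further free variables as parameters, avoiding capture. In equality-free rules, blocks of unequal length are obtained by adding dummy variables. A model \emph{obeys} a sentence if all instances of the sentence are true in it, and it obeys a rule if it obeys the associated sentence. In that case its true formulas are closed under all instances of the rule.

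\begin{definition}\label{def:fp}
A set $\Lambda$ of formulas valid on $\cK$ \emph{has a finite calculus} if there is a finite set of rules, sound on $\cK$, such that $\Lambda$ is true in every model which obeys these rules.
\end{definition}

\begin{remark}
A finitely axiomatizable first-order modal or intermediate logic has a finite calculus in this sense. (In the intermediate case, add the axioms of $\mathbf{S4}$ to the translated axioms and rules.) So does a logic axiomatized by finitely many schemata involving strings $\forall x_1\dots\forall x_n$ of arbitrary length.

Inferences which preserve truth in \emph{all} models come for free. These include the rules of $\mathrm{D.FO}$ over a relational signature, and the introduction rules and display postulates of the modal connectives. A further display rule for the propositional connectives, modalities, quantifiers and cylindrifications is a rule in our sense: its metavariables become predicate letters, and the variables in its type which it does not exhibit become parameters. Thus Definition \ref{def:fp} covers every extension of such a display calculus by finitely many sound rules of this kind, analytic or not.
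\end{remark}

\paragraph{The random frame.} Call a frame \emph{irreflexive} if no constant tuple $(w,\dots,w)$ is related. The \emph{random frame} $\G_r$ is the countable irreflexive frame in which every irreflexive one-point extension of every finite subframe is realized. It is unique up to isomorphism, and $\G_2$ is the random digraph.

A condition $\forall\ov x(\alpha\to\exists\ov y\,\beta)$ holds in $\G_2$ whenever $\beta$ is a conjunction of atoms $uRv$ in which $u,v$ are distinct variables, at least one of them in $\ov y$. Indeed, the witnesses can be added one at a time. Density and confluence are examples.

\section{Semantic analysis}\label{sec:games}

We treat two cases in parallel.
\begin{itemize}
\item In the \emph{free case}, $r$ is arbitrary, the \emph{admissible} frames are the finite irreflexive frames, and the only \emph{target} frame is $\G_r$.
\item In the \emph{ordered case}, $r=2$, the admissible frames are the finite posets, and the target frames are the countable upward directed posets.
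\end{itemize}
We look for a condition under which a model obeys a sentence valid on the target frames, although its own frame is not a target frame.

A \emph{symmetric model} is a model together with a group $\Gamma$ which acts on its worlds and on its domain, preserving $R$ and the interpretation of each letter. An \emph{$n$-type} is an orbit of $\Gamma$ on $X\times D^n$. Formulas define invariant relations, so it makes sense to say that a formula in $n$ variables holds at an $n$-type. A type \emph{extends} the types obtained from it by deleting final coordinates in $D$.

A tuple of $n$-types is \emph{related} if it has representatives $(w_1,\ov a),\dots,(w_r,\ov a)$ with the same $\ov a$ and with $(w_1,\dots,w_r)\in R$. Two $n$-types are \emph{compatible} if they have representatives with the same $\ov a$.

\begin{definition}\label{def:network}
A \emph{network} $(G,h)$ consists of an admissible frame $G$ and a map $h$ from $G$ to the $n$-types, for some $n$, which sends related tuples to related tuples and any two points to compatible types. A network $(G',h')$ \emph{extends} it if $G$ is a subframe of $G'$ and $h'(g)$ extends $h(g)$ for all $g\in G$.

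There are four kinds of \emph{demands} on $(G,h)$. An \emph{answer} is an extension $(G',h')$, with at most $r$ new points, which has the property indicated.
\begin{enumerate}
\item[(D1)] A point $g$ and a type $t$ extending $h(g)$. The answer has $h'(g)=t$.
\item[(D2)] A point $g$, an index $i$ and a related tuple of types $(t_1,\dots,t_r)$ with $t_i=h(g)$. The answer has a related tuple $(g_1,\dots,g_r)$ with $g_i=g$ and $h'(g_j)=t_j$ for all $j$.
\item[(D3)] A type $t$ compatible with some $h(g)$. The answer has a point of type $t$.
\item[(D4)] An admissible one-point extension $G^+$ of $G$; in the ordered case the new point must be the greatest element. The answer has $G'=G^+$.
\end{enumerate}
\end{definition}

\begin{definition}
A symmetric model is \emph{$m$-stable} if there are sets $\cN_0,\dots,\cN_m$ of networks such that every type is the label of a one-point network in $\cN_0$, and for $k<m$ every demand on a network in $\cN_k$ has an answer in $\cN_{k+1}$.
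\end{definition}

\begin{prop}\label{prop:compact}
For every sentence $\sigma$ valid on the target frames there is an $m$ such that every $m$-stable model obeys $\sigma$.
\end{prop}

\begin{proof}
Suppose not. For each $m$ fix an $m$-stable model, an instance of $\sigma$, and a world and values of the parameters at which this instance fails. Let $\Phi$ consist of the subformulas of $\sigma$ and the formula $x=y$.

A \emph{table} consists of an admissible frame on an initial segment of $\omega$, a finite nonempty initial segment of $\omega$ whose elements are called \emph{names}, and a truth value at each point for each $\varphi(\ov e)$, where $\varphi\in\Phi$ and $\ov e$ assigns names to its free variables.

Consider a network over the $m$-th model in which some coordinates are reserved for the parameters and disjoint blocks of the other coordinates are allotted to names. It yields a table: the value of $\varphi(\ov e)$ at $g$ is the value at $h(g)$ of the corresponding instance of $\varphi$. By Definition \ref{def:network}, this table is \emph{coherent} in the following sense.
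\begin{itemize}
\item It respects the Boolean connectives.
\item If $\varphi(e,\ov e)$ holds at $g$, then so does $\exists x\,\varphi(x,\ov e)$.
\item If $\varphi(\ov e)$ holds at some point, then $\E\varphi(\ov e)$ holds at every point.
\item If $(g_1,\dots,g_r)$ is related and $\varphi_j(\ov e)$ holds at $g_j$ for $j\neq i$, then $\Diamond_i(\varphi_j(\ov e))_{j\neq i}$ holds at $g_i$.
\item The relation ``$e=e'$ holds'' does not depend on the point and is an equivalence relation, and equivalent names are interchangeable.
\end{itemize}
These clauses are meant for formulas in $\Phi$ only.

A \emph{task} asks for a witness to a given formula beginning with $\exists$, $\Diamond_i$ or $\E$, with given names, at a given point. Or it asks for a point realizing a given irreflexive extension of a given finite set of points (free case), or for a new greatest point (ordered case). List all tasks over $\omega$ so that each occurs infinitely often. A task is \emph{applicable} to a table if its points and names are present and, where relevant, its formula holds or its extension fits the frame. An applicable task is discharged by the answer to one demand, of kind (D1), (D2), (D3) or (D4) respectively. For $\exists$, the demand adds one block of coordinates, and so one name.

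In the $m$-th model, start with a one-point network in $\cN_0$ which has one name and at which the instance of $\sigma$ fails. Go through the first $m$ tasks, discharging those which are applicable and making a demand (D4) for the others. This gives a chain of $m+1$ coherent tables, each extending the previous one. The $k$-th table has at most $1+rk$ points and $1+k$ names. So there are only finitely many possibilities for it, whatever $m$ and the length of the blocks may be. By K\"onig's lemma there is an infinite chain of this kind.

The union of its frames is a target frame, since all tasks of the last kind have been discharged. Take as domain the names modulo equality, and interpret the letters as the tables prescribe. By induction on $\varphi\in\Phi$, truth in this model agrees with the tables. In the steps for $\exists$, $\Diamond_i$ and $\E$, one direction is coherence and the other holds because the tasks have been discharged. So $\sigma$ fails on a target frame, a contradiction.
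\end{proof}

\section{Stable models}\label{sec:models}

We now construct, for every $N\geq1$, an $(N-1)$-stable model from the following finite data.

\begin{definition}
A \emph{template} is a surjective homomorphism $\pi:F\to W$ of finite frames with the \emph{lifting property}: if $(\lambda_1,\dots,\lambda_r)$ is related in $W$ and $\pi(f)=\lambda_i$, then $F$ has a related tuple $(f_1,\dots,f_r)$ with $f_i=f$ and $\pi(f_j)=\lambda_j$ for all $j$.

In the free case we require that all tuples of $W$ be related. In the ordered case we require that $F$ and $W$ be preorders and that $W$ have a greatest element. The points of $W$ are called \emph{labels} and those of $F$ \emph{colours}.
\end{definition}

Fix a template and $N\geq1$. Let $D$ be the tree of sequences of rationals of length at most $N$, with root $\varepsilon$. The children $bq$ of a node $b$ are ordered like the rationals $q$. A \emph{leaf} is always a node of length $N$. A \emph{subtree} is a nonempty subset of $D$ closed under initial segments. Let $\Gamma$ be the group of automorphisms of the tree which preserve the order among siblings.

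\begin{definition}
A \emph{pattern} on a subtree $\Delta$ is a triple $(\lambda,s,\kappa)$. Here $\lambda$ is a label and $s:\Delta\to\{-2,-1,1,2\}$ gives each node a \emph{status}. A node is \emph{alive} if its status is $\pm1$, and $\kappa$ gives each alive leaf in $\Delta$ a colour in $\pi^{-1}(\lambda)$. We require:
\begin{enumerate}
\item[(P1)] $s(\varepsilon)=1$;
\item[(P2)] if $b$ is not alive, then its children have status $s(b)$;
\item[(P3)] if $b$ is alive, then its alive children form a final segment of its children in $\Delta$, and the others have status $2s(b)$.
\end{enumerate}
A tuple of patterns $(\lambda_j,s_j,\kappa_j)_{1\leq j\leq r}$ on $\Delta$ is \emph{related} if $(\lambda_1,\dots,\lambda_r)$ is related in $W$, and $(\kappa_1(c),\dots,\kappa_r(c))$ is related in $F$ for every leaf $c$ which is alive in all $r$ patterns. In the ordered case we also require $s_1\leq s_2$ pointwise.
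\end{definition}

In the ordered case the four statuses may be read as unborn, young, old and dead. A node which is alive at both ends of a chain of patterns is alive throughout, so the patterns on $\Delta$ form a preorder.

The \emph{extinct} pattern on $\Delta$ gives status $2$ to every node except the root. Its label is a greatest element of $W$ in the ordered case, and is arbitrary in the free case. In the ordered case it lies above every pattern. In the free case every tuple containing it is related.

\begin{lemma}\label{lem:mono}
Let $s,s'$ be the status functions of two patterns on the same subtree, and let $s(b)\leq s'(b)$. If $b$ is not alive in both, then $s\leq s'$ on the children of $b$. Otherwise let $I,I'$ be the two sets of alive children of $b$. Then $s\leq s'$ on the children of $b$ if and only if
\begin{enumerate}
\item $s\leq s'$ on $I\cap I'$, and
\item $I\subseteq I'$ if $s(b)=s'(b)=-1$, and $I'\subseteq I$ if $s(b)=s'(b)=1$.
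\end{enumerate}
\end{lemma}

\begin{proof}
If $b$ is not alive in both, then $s(b)=-2$ or $s'(b)=2$, and (P2) applies. Otherwise use (P3). Outside $I\cup I'$ the inequality reads $2s(b)\leq2s'(b)$. On $I\setminus I'$ it fails exactly when $s'(b)=-1$, and on $I'\setminus I$ exactly when $s(b)=1$.
\end{proof}

The \emph{value} of an alive node is its status, together with its colour if it is a leaf. A \emph{world} is a pattern on the whole of $D$ such that, for every alive node $b$ which is not a leaf, there is an irrational $\theta$ with the following two properties.
\begin{itemize}
\item The child $bq$ is alive if and only if $q>\theta$.
\item Each value permitted for an alive child of $b$ is taken by $bq$ for a dense set of $q>\theta$.
\end{itemize}
The worlds form a frame, on which $\Gamma$ acts by automorphisms. We write $\M_N$ for any model on this frame, with domain $D$, in which the letters have $\Gamma$-invariant interpretations. Particular interpretations will be chosen in Section \ref{sec:results}.

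\begin{lemma}\label{lem:realize}
Let $\Delta$ be a finite subtree.
\begin{enumerate}
\item Two worlds with the same restriction to $\Delta$ are conjugate under an element of $\Gamma$ fixing $\Delta$ pointwise.
\item Every related tuple of patterns on $\Delta$ is the restriction of a related tuple of worlds. In particular, every pattern on $\Delta$ is the restriction of a world.
\item If $(\lambda_1,\dots,\lambda_r)$ is related in $W$, then every world with label $\lambda_i$ is the $i$-th entry of a related tuple of worlds with these labels.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Build the automorphism level by level. Suppose that $b$ has been sent to a node $b'$ of the same status. If $b$ is not alive, send $bq$ to $b'q$. If it is alive, then on both sides the children form a countable dense order without endpoints, followed by another one which is densely partitioned by the same finite set of values. By back and forth there is an order isomorphism preserving statuses and colours. If $b\in\Delta$, it can be chosen to fix the finitely many children in $\Delta$.

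2. We first extend the statuses, level by level. Fix $e:\mathbb{Q}\to\{-1,1\}$ with both fibres dense. For each non-leaf $b$, and each final segment $I$ of the finite, possibly empty, set of its children in $\Delta$, fix an irrational $\theta_{b,I}$ which cuts out $I$. Then $I\subseteq I'$ implies $\theta_{b,I}\geq\theta_{b,I'}$.

Suppose that $b$ is alive in the $j$-th world, and that $I$ is the set of its alive children in $\Delta$ there. Give status $e(q)$ to each $bq\notin\Delta$ with $q>\theta_{b,I}$. All remaining statuses are dictated by (P2) and (P3). In the ordered case, Lemma \ref{lem:mono} shows inductively that $s_1\leq s_2$.

Next, assign to each leaf outside $\Delta$ a related tuple of $F$ lying over the given labels, and use its $j$-th entry as the colour in the $j$-th world if the leaf is alive there. Density of the values amounts to countably many requirements. Each asks for a given colour, in a given world, at one leaf from a given infinite set. By the lifting property we can meet them one at a time, using distinct leaves.

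The second assertion follows by pairing a pattern with extinct patterns.

3. Apply 2 and then 1, with $\Delta=\{\varepsilon\}$.
\end{proof}

\begin{prop}\label{prop:stable}
The model $\M_N$ is $(N-1)$-stable.
\end{prop}

\begin{proof}
We use networks given by the following data: an admissible frame $G$, a tuple $\ov a$ generating a finite subtree $\Delta$, and patterns $p_g$ on $\Delta$, for $g\in G$, such that related tuples of points carry related tuples of patterns. Let $h(g)$ be the type of $(w,\ov a)$, where $w$ is any world extending $p_g$. By Lemma \ref{lem:realize}, $h$ is well defined and $(G,h)$ is a network. Using $\Gamma$, we may represent the types in any demand by means of the tuple $\ov a$, or an extension of it, and so describe the demand by patterns.

A \emph{lift} of a set $Y\subseteq G$ is a homomorphism from the subframe on $Y$ to $F$ which sends each point to a colour over its label. Call $Y$ \emph{liftable} if for each $g\in Y$, and each colour $f$ over the label of $g$, some lift sends $g$ to $f$. Subsets of liftable sets are liftable. So are singletons: in the free case $G$ is irreflexive, and in the ordered case $F$ is reflexive. For $c\in\Delta$ put
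\[
Y_c=\{g\in G\mid c\text{ is alive in }p_g\}.
\]
Let $\cN_k$ consist of the networks as above in which $Y_c$ is liftable for every $c\in\Delta$ of length greater than $k$. Every type labels a one-point network in $\cN_0$. Let $k+1<N$, and consider a demand on a network in $\cN_k$.

\smallskip\noindent(D4) Give the new point the extinct pattern. No set $Y_c$ with $c\neq\varepsilon$ changes.

\smallskip\noindent(D3) Add an isolated point carrying the required pattern. Adding an isolated point to a liftable set leaves it liftable.

\smallskip\noindent(D2) In the free case, add $r-1$ distinct new points carrying the required patterns, and add the one related tuple which they form with $g$. If this tuple is not contained in $Y_c$, then the new points of $Y_c$ are isolated in $Y_c$. If it is contained in $Y_c$, then it meets the old set only in $g$. By the lifting property, a colour prescribed at any of its entries extends to the whole tuple. In both cases liftability is preserved.

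In the ordered case, suppose that a successor of $g$ is demanded; predecessors are treated dually. Add a point $g'$ carrying the required pattern, and place it above exactly those old points which are $\leq g$. This gives a network, since patterns form a preorder. If $c$ is alive at $g'$ and at an old point below $g'$, then it is alive at $g$. Hence either $g'\notin Y_c$, or $g'$ is isolated in $Y_c$, or $g$ is the greatest element of $Y_c$ strictly below $g'$. In the last case liftability is preserved by the lifting property and the transitivity of $F$.

\smallskip\noindent(D1) We are given a finite subtree $\Delta'\supseteq\Delta$ and an extension $p'_g$ of $p_g$ to $\Delta'$. We must extend every $p_y$ with $y\neq g$. Put $\eta(y)=1$ if we are in the ordered case and $y>g$, and $\eta(y)=-1$ otherwise. Call a node of $\Delta'\setminus\Delta$ \emph{shallow} if its parent is in $\Delta$, and \emph{deep} otherwise.

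\emph{Shallow nodes.} Let $b\in\Delta$. For each final segment $I$ of the children of $b$ in $\Delta$, choose a final segment $I^+$ of its children in $\Delta'$ with $I^+\cap\Delta=I$. If $b$ is alive in $p_g$, choose for its segment of alive children the extension prescribed by $p'_g$. Final segments are linearly ordered by inclusion, so the map $I\mapsto I^+$ preserves inclusion.

If $b$ is alive in $p_y$, with alive children $I$, give status $\eta(y)$ at $y$ to the nodes of $I^+\setminus I$. The statuses of the other shallow nodes are dictated by (P2) and (P3).

\emph{Deep nodes.} At $y\neq g$, give a deep node status $-2$ or $2$, according to the sign of the status of its parent.

\emph{Monotonicity.} In the ordered case we must check that statuses increase along $G$. The map $\eta$ is monotone on $G\setminus\{g\}$, and it equals $-1$ below $g$ and $1$ above $g$. So for shallow nodes both conditions of Lemma \ref{lem:mono} hold.

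For deep nodes we use induction on length. The comparison of two points different from $g$ is immediate. Let $y<g$, and suppose that a deep node does not have status $-2$ at $y$. Then its parent has positive status at $y$. The parent is a new node and $\eta(y)=-1$, so this status is $2$. Hence the parent has status $2$ at $g$, and so does the node itself. The case $y>g$ is dual.

\emph{Liftability and colours.} For old nodes, $Y_c$ has not changed. If $c$ is deep, then $Y_c\subseteq\{g\}$. If $c$ is shallow and of length greater than $k+1$, then its parent $b\in\Delta$ has length greater than $k$, and $Y_c\subseteq Y_b$. So $Y_c$ is liftable for every node of length greater than $k+1$.

Since $N>k+1$, this includes every new leaf $c$. Colour $c$ according to a lift of $Y_c$, chosen to agree with $p'_g$ if $g\in Y_c$. Related tuples of points now carry related patterns, and the resulting network belongs to $\cN_{k+1}$.
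\end{proof}

\begin{cor}\label{cor:obey}
For every finite set of rules sound on the target frames there is an $N$ such that, for every template, $\M_N$ obeys these rules.
\end{cor}

\begin{proof}
Apply Proposition \ref{prop:compact} to the conjunction of the associated sentences, and then Proposition \ref{prop:stable}.
\end{proof}

\section{Logics without a finite calculus}\label{sec:results}

Let $\cK$ contain the target frames. By Corollary \ref{cor:obey}, to show that a logic of $\cK$ has no finite calculus it is enough to find a template and, for each $N$, a formula of the logic which fails in $\M_N$.

Call $(c_1,\dots,c_j)\in D^j$ a \emph{path} if $c_1$ is a child of the root and each $c_{i+1}$ is a child of $c_i$. The status and the colour of a path are those of its last node.

\subsection{Modal logics}

\begin{thm}\label{thm:modal}
Let $\cK$ be a class of binary frames and let $\chi$ be a propositional modal formula valid on $\cK$. Assume one of the following:
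\begin{enumerate}
\item[(a)] $\cK$ contains the random digraph, and $\chi\notin\mathbf{KD}$;
\item[(b)] $\cK$ consists of transitive frames and contains all countable directed posets, and $\chi\notin\mathbf{S4}$.
\end{enumerate}
Then the first-order modal logic of $\cK$ has no finite calculus.
\end{thm}

We first write down a sentence which forces the frame to map to $F$. Then we choose the template so that such a map refutes $\chi$.

Fix a binary template and $d\geq1$, and let $\boxdot\varphi$ abbreviate $\bigwedge_{i\leq d}\Box^i\varphi$. Take nullary letters $P_\lambda$ for $\lambda\in W$, $j$-ary letters $A_j$ for $1\leq j\leq N$, and $N$-ary letters $S_f$ for $f\in F$. Put $A_0=\top$. Let $\Theta_N$ be the conjunction of the universal closures of the following formulas, where $j<N$:
\begin{enumerate}
\item[(M1)] $\boxdot(\text{exactly one }P_\lambda\text{ holds})$, and $\boxdot(P_\lambda\to\Diamond P_\mu)$ for $(\lambda,\mu)$ related in $W$;
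\item[(M2)] $\boxdot(A_j\ov x\to\exists y\,A_{j+1}\ov xy)$;
\item[(M3)] $\boxdot(A_{j+1}\ov xy\to A_{j+1}\ov xz)\vee\boxdot(A_{j+1}\ov xz\to A_{j+1}\ov xy)$;
\item[(M4)] $\boxdot(A_N\ov x\to\text{exactly one }S_f\ov x\text{ holds})$, and $\boxdot(S_f\ov x\to P_{\pi(f)})$;
\item[(M5)] $\boxdot(S_f\ov x\to\Box\neg S_{f'}\ov x)$ for $(f,f')$ not related in $F$.
\end{enumerate}
In $\M_N$, let $P_\lambda$ say that the label is $\lambda$, let $A_j\ov c$ say that $\ov c$ is an alive path, and let $S_f\ov c$ say that it is an alive path of colour $f$. Then $\Theta_N$ is true in $\M_N$. Clause (M1) follows from Lemma \ref{lem:realize}.3. Clause (M3) holds because alive children always form a final segment of one fixed order. The other clauses are immediate.

\begin{lemma}\label{lem:hom}
Suppose that $\Theta_N$ holds at a world $w_0$ of an arbitrary model, and let $X_0$ be the set of worlds reachable from $w_0$ in at most $d$ steps. Then there is a homomorphism $h:X_0\to F$ such that $w\models P_{\pi h(w)}$ for all $w\in X_0$.
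\end{lemma}

\begin{proof}
Let $V\subseteq X_0$ be finite and nonempty. We show by induction on $j\leq N$ that some tuple satisfies $A_j$ at all worlds of $V$. Suppose that $\ov c$ does so, with $j<N$. By (M2), each $w\in V$ satisfies $A_{j+1}\ov c\,c_w$ for some individual $c_w$. The domain is constant, so (M3) applies to these individuals. Thus the sets $\{v\in X_0\mid v\models A_{j+1}\ov c\,c_w\}$, for $w\in V$, form a chain, and the largest of them includes $V$.

It follows that some ultrafilter $\cU$ on the set of $N$-tuples of individuals contains $\{\ov c\mid w\models A_N\ov c\}$ for every $w\in X_0$. By (M4), each $w\in X_0$ has a unique colour $h(w)$ with $\{\ov c\mid w\models S_{h(w)}\ov c\}\in\cU$, and $w\models P_{\pi h(w)}$. If $wRv$ in $X_0$, then some tuple satisfies $S_{h(w)}$ at $w$ and $S_{h(v)}$ at $v$. By (M5), the pair $(h(w),h(v))$ is related.
\end{proof}

The next lemma provides the templates for the ordered case.

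\begin{lemma}\label{lem:template}
For every finite preorder $T$ with a least element $t_0$ there is an ordered template $\pi:F\to W$, with $T\subseteq W$ and $t_0$ least in $W$, which has the following property.

Let $(X,R)$ be a transitive frame generated by $w_0$, and let $h:X\to F$ be a homomorphism with $\pi h(w_0)=t_0$. Suppose that whenever $\pi h(w)\leq\mu$, the world $w$ has a successor $v$ with $\pi h(v)=\mu$. Then $T$ is a p-morphic image of $(X,R)$.

If $T$ is a poset, then $W$ and $F$ are posets.
\end{lemma}

\begin{proof}
Let $T_j$, for $j\in\mathbb{Z}_q$, be the final clusters of $T$. Let $C$ be a set of size $\max_j|T_j|$, and fix surjections $e_j:C\to T_j$. Let $W$ be $T$ with $C$ added as a cluster on top. Let $F=W\times\mathbb{Z}_q$, with $\pi$ the first projection. For $t,t'\in T$ and $c,c'\in C$ put
\begin{align*}
(t,i)\leq(t',i')&\iff t\leq t'\text{ and }i=i',\\
(c,i)\leq(c',i')&\iff i=i',\\
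(t,i)\leq(c,i')&\iff t\text{ is below the points of }T_{i'-i}.
\end{align*}
This is a preorder. It has the lifting property because each $t$ is below some final cluster.

Let $h$ be as in the statement. Translations of the second coordinate are automorphisms of $F$, so we may assume that $h(w_0)=(t_0,0)$. Then every value of $h$ has the form $(t,0)$ or $(c,j)$. Put $\rho(w)=t$ in the first case and $\rho(w)=e_j(c)$ in the second. Then $\rho:X\to T$ is a homomorphism.

If $h(w)=(t,0)$ and $t\leq t'$, then $w$ has a successor with label $t'$, and $\rho$ sends it to $t'$. If $h(w)=(c,j)$, then for each $c'\in C$ the world $w$ has a successor with label $c'$, whose colour must be $(c',j)$. So $\rho$ sends the successors of $w$ onto $T_j$. Thus $\rho$ is a p-morphism, and it is onto because $\rho(w_0)=t_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:modal}]
(a) We work in the free case. Let $d\geq1$ bound the modal depth of $\chi$. The formula $\chi$ fails on a finite serial frame. By unravelling, it fails under some valuation at the root of the tree $W^*$ of all words over some finite alphabet $W$.

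Let $H$ be the group of permutations of the set of words of length at most $d$, acting on the right. For each $\mu\in W$ choose $g_\mu\in H$ sending every word $u$ of length less than $d$ to $u\mu$. For $n\leq d$, the product $g_{\mu_1}\cdots g_{\mu_n}$ sends the empty word to $\mu_1\cdots\mu_n$, and hence determines this word. Let all pairs in $W$ be related, let $F=W\times H$, and let $(\lambda,\gamma)$ be related to $(\mu,\gamma')$ if and only if $\gamma'=\gamma g_\mu$. The first projection is a template.

Suppose that $\Theta_N$ holds at a world $w_0$ of a model on a frame in $\cK$. Take $h$ from Lemma \ref{lem:hom} and write $h(w)=(\lambda(w),\gamma(w))$. If $w_0Rw_1R\cdots Rw_n$ with $n\leq d$, then
\[
\gamma(w_n)=\gamma(w_0)\,g_{\lambda(w_1)}\cdots g_{\lambda(w_n)}.
\]
So the word $\rho(w_n)=\lambda(w_1)\cdots\lambda(w_n)$ depends only on $w_n$. If $\rho(w)$ has length less than $d$, then by (M1) the map $\rho$ sends the successors of $w$ onto the children of $\rho(w)$.

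Pull the refuting valuation back along $\rho$. By induction, $w$ and $\rho(w)$ satisfy the same propositional formulas of depth at most $d-|\rho(w)|$. Hence $\chi$ fails at $w_0$, a contradiction. So $\neg\Theta_N$ is valid on $\cK$, and it fails in $\M_N$.

(b) We work in the ordered case. Choose a finite preorder $T$ with a least element $t_0$ on which $\chi$ is not valid. Take the template of Lemma \ref{lem:template}, and $d=1$.

Suppose that $\Theta_N\wedge P_{t_0}$ holds at a world $w_0$ of a model on a frame in $\cK$. By transitivity, $X_0$ is the subframe generated by $w_0$. By Lemma \ref{lem:hom}, (M1) and Lemma \ref{lem:template}, $T$ is a p-morphic image of $X_0$. So $\chi$ is valid on $T$, a contradiction. Hence $\neg(\Theta_N\wedge P_{t_0})$ is valid on $\cK$. It fails in $\M_N$ at the worlds with label $t_0$.
\end{proof}

By the last paragraph of Section \ref{sec:prel}, part (a) applies to every modal logic not contained in $\mathbf{KD}$ whose frames are defined by existence conditions of the kind described there. For the Lemmon--Scott axioms this yields a complete classification.

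\begin{cor}\label{cor:LS}
Let $L=\mathbf{K}+(\Diamond^k\Box^lp\to\Box^m\Diamond^np)$, and let $\cK$ be the class of its frames, that is, of the frames satisfying
\[
wR^ku\wedge wR^mv\to\exists s\,(uR^ls\wedge vR^ns).
\]
The following are equivalent:
\begin{enumerate}
\item the quantified version of $L$ with the Barcan formula is complete for $\cK$;
\item the first-order modal logic of $\cK$ has a finite calculus;
\item $l+n\leq1$, or $k=0$ and $l=m+n$, or $m=0$ and $n=k+l$.
\end{enumerate}
\end{cor}

\begin{proof}
Clearly 1 implies 2.

Suppose that 3 fails. Since $l+n\geq2$, any two points of the random digraph are joined by a path of the required shape through new points. So $\G_2\in\cK$. On the other hand, the infinite binary tree with the child relation is serial and violates the condition. If $k,m\geq1$, take $u$ and $v$ on different branches. If $k=0$ or $m=0$, the depth of $s$ would force $k+l=m+n$. Hence $L\not\subseteq\mathbf{KD}$, and 2 fails by Theorem \ref{thm:modal}(a).

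That 3 implies 1 is known. The quantified logic is determined by its canonical constant-domain model \cite[Chapter 14]{HC}. The frame of this model is a subframe of the frame of all maximal consistent sets, which satisfies the condition by the canonicity of the axiom. If $l+n\leq1$, the condition is universal and passes to subframes. In the other two cases it is equivalent to the truth of $\Box^m\Diamond^n\top$ or of $\Box^k\Diamond^l\top$ respectively. This formula belongs to $L$, and so is true in the canonical model.
\end{proof}

\subsection{Intermediate logics}

\begin{thm}\label{thm:int}
Let $\cK$ be a class of posets which contains all countable directed posets and validates some propositional formula outside $\mathbf{IPC}$. Then the first-order intermediate logic of $\cK$ has no finite calculus.
\end{thm}

\begin{proof}
Choose a finite poset $T$ with least element $t_0$ which refutes the formula, and take the template of Lemma \ref{lem:template}. Both $W$ and $F$ are posets, and hence so is the frame of $\M_N$. Interpret letters in $\M_N$ as follows, for $1\leq j\leq N$.
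\begin{center}
\begin{tabular}{ll}
$P_\lambda$ & the label is $\geq\lambda$;\\
$B_j\ov c$ & $\ov c$ is a path of status $\geq-1$;\\
$Z_j\ov c$ & $\ov c$ is not a path, or is a path of status $2$;\\
$S_f\ov c$ & $Z_N\ov c$ holds, or $\ov c$ is an alive path of colour $\geq f$.
\end{tabular}
\end{center}
All these predicates are persistent. Put $B_0=\top$, $Z_0=\bot$ and $O_\lambda=\bigvee_{\mu\not\leq\lambda}P_\mu$.

A Boolean condition on finitely many atoms can be imposed at all future worlds by an intuitionistic formula: write the condition as a conjunction of clauses $\bigwedge\text{atoms}\to\bigvee\text{atoms}$. Let $\Theta_N$ now be the conjunction of the universal closures of the following intuitionistic formulas, where $j<N$:
\begin{enumerate}
\item[(I1)] the clauses saying that, for some $\lambda$, the set $\{\mu\mid P_\mu\}$ is the downset ${\downarrow}\lambda$, and that if $B_N\ov x$ holds and $Z_N\ov x$ does not, then $\{f'\mid S_{f'}\ov x\}={\downarrow}f$ for some $f\in\pi^{-1}(\lambda)$;
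\item[(I2)] $(P_\lambda\to O_\lambda)\to O_\lambda$ for each $\lambda\in W$;
\item[(I3)] $B_j\ov x\to\exists y\,B_{j+1}\ov xy$ and $(\forall y\,Z_{j+1}\ov xy)\to Z_j\ov x$;
\item[(I4)] $(y\preceq_{\ov x}z)\vee(z\preceq_{\ov x}y)$, where $y\preceq_{\ov x}z$ abbreviates
\[
(B_{j+1}\ov xy\to B_{j+1}\ov xz)\wedge(Z_{j+1}\ov xz\to Z_{j+1}\ov xy).
\]
\end{enumerate}

\emph{The sentence $\Theta_N$ is true in $\M_N$.} Clauses (I1) and (I3) are immediate. The formula $O_\lambda$ fails exactly at the worlds with label $\leq\lambda$. Such a world has a successor with label $\lambda$ by Lemma \ref{lem:realize}.3, which gives (I2). For (I4), the formula $y\preceq_{\ov x}z$ holds if $\ov xy$ is not a path. By (P2) and (P3), it also holds if $\ov xy$ and $\ov xz$ are paths and $y\leq z$ in the sibling order. Hence $\Theta_N\to O_{t_0}$ fails in $\M_N$ at the worlds with label $t_0$.

\emph{The formula $\Theta_N\to O_{t_0}$ is valid on $\cK$.} Otherwise, in some model on a frame in $\cK$, a world $w_0$ forces $\Theta_N$ but not $O_{t_0}$. By (I1), each $w\geq w_0$ has a label $\lambda(w)$, and $\lambda(w_0)=t_0$. Also by (I1), each tuple in
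\[
A(w)=\{\ov c\mid w\Vdash B_N\ov c\text{ and }w\nVdash Z_N\ov c\}
\]
has a colour over $\lambda(w)$ at $w$.

We claim that the sets $A(w)$ have the finite intersection property. Let $V$ be a finite set of worlds above $w_0$. Suppose inductively that $w_0\Vdash B_j\ov c$ and that no member of $V$ forces $Z_j\ov c$. By (I3), $w_0\Vdash B_{j+1}\ov c\,c'$ for some $c'$. By (I3) and the constancy of the domain, each $w\in V$ has an individual $c_w$ with $w\nVdash Z_{j+1}\ov c\,c_w$. By (I4), the relation $\preceq_{\ov c}$, evaluated at $w_0$, is a total preorder. Extending $\ov c$ by a greatest element among $c'$ and the $c_w$ continues the induction. This proves the claim.

Take an ultrafilter $\cU$ containing every $A(w)$, and let $h(w)$ be the colour which $\cU$-almost all tuples have at $w$. If $w\leq v$, some tuple has colour $h(w)$ at $w$ and colour $h(v)$ at $v$. The persistence of $S_{h(w)}$ then gives $h(w)\leq h(v)$.

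If $\lambda(w)\leq\mu$, then $w\nVdash O_\mu$. By (I2), some $v\geq w$ forces $P_\mu$ but not $O_\mu$, so that $\lambda(v)=\mu$. By Lemma \ref{lem:template}, $T$ is a p-morphic image of the subframe generated by $w_0$. This contradicts the choice of $T$.
\end{proof}

\begin{cor}\label{cor:intervals}
Let $L$ be an intermediate logic contained in $\mathbf{KC}$, or a normal modal logic between $\mathbf{S4}$ and $\mathbf{S4.2}$. The constant-domain first-order logic of the frames for $L$ has a finite calculus if and only if $L=\mathbf{IPC}$, respectively $L=\mathbf{S4}$.
\end{cor}

\begin{proof}
Directed posets are frames for $L$, so Theorems \ref{thm:int} and \ref{thm:modal}(b) apply to all the other logics. For $\mathbf{IPC}$ and $\mathbf{S4}$, the constant domain axiom and the Barcan formula respectively give complete axiomatizations \cite{Goernemann,HC}.
\end{proof}

Besides $\mathbf{KC}$ and $\mathbf{S4.2}$, this covers for instance the logics of Kreisel--Putnam, Scott and Medvedev. Theorem \ref{thm:modal}(b) also covers $\mathbf{K4.2}$.

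\subsection{Relevant logic}

A \emph{Routley--Meyer frame} for $\mathbf{R}$ \cite{RM} is a structure $(X,0,R,{}^*)$ satisfying the following postulates, where $R^2abcd$ means $\exists x(Rabx\wedge Rxcd)$:
\begin{gather*}
R0aa,\qquad Raaa,\qquad R^2abcd\to R^2acbd,\\
R^20abc\to Rabc,\qquad Rabc\to Rac^*b^*,\qquad a^{**}=a.
\end{gather*}
Write $a\leq b$ for $R0ab$. A model has a constant domain, and its atoms are persistent along $\leq$. The connectives $\wedge,\vee$ and the quantifiers are evaluated pointwise. Further, $a\models\neg\varphi$ means $a^*\not\models\varphi$, and $a\models\varphi\to\psi$ means that $Rabc$ and $b\models\varphi$ imply $c\models\psi$. A formula is \emph{true} if it holds at $0$ under all assignments, and a rule is \emph{sound} if it preserves truth in every model. Instances are defined as before.

We use the following standard facts. All formulas are persistent. An implication $\varphi\to\psi$ holds at $0$ exactly when every world satisfying $\varphi$ satisfies $\psi$. The fusion $\varphi\circ\psi=\neg(\varphi\to\neg\psi)$ holds at $c$ exactly when $Rabc$ for some $a\models\varphi$ and $b\models\psi$. Finally $0^*\leq0$, and $R$ is associative:
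\begin{equation}\label{eq:assoc}
Raby\wedge Rycd\to\exists x\,(Rbcx\wedge Raxd).
\end{equation}

\begin{thm}\label{thm:relevant}
For every finite set of sound axioms and rules of first-order relevant logic, some formula which is true in all constant-domain Routley--Meyer models is not derivable from their instances.
\end{thm}

We reduce this to the free case with $r=3$. Given a ternary frame $X$, let $X^\flat$ be $X$ together with a new point $0$, where $a^*=a$ for all $a$. Its related triples are the permutations of the related triples of $X$, the permutations of the triples $(0,a,a)$, and the constant triples. On $X^\flat$ the relation $\leq$ is equality and negation is Boolean.

\begin{lemma}\label{lem:flat}
The structure $\G_3^\flat$ is a Routley--Meyer frame.
\end{lemma}

\begin{proof}
Only the third postulate needs an argument. Given $Rabe$ and $Recd$, we need $x$ with $Racx$ and $Rxbd$. If $a,b,c,d\neq0$, the extension property of $\G_3$ provides a new point $x$. If $a=0$, $b=0$, $c=0$ or $d=0$, then $e$ equals $b$, $a$, $d$ or $c$ respectively, and we may take $x$ to be $c$, $d$, $a$ or $b$ respectively.
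\end{proof}

Let $\M_N^\flat$ be the model obtained from $\M_N$ in the same way, with all atoms false at $0$. Formulas are evaluated in it by the clauses above.

\begin{lemma}\label{lem:flatobey}
For every finite set of sound axioms and rules there is an $N$ such that, for every free ternary template, the formulas true in $\M_N^\flat$ are closed under their instances.
\end{lemma}

\begin{proof}
To each formula $\varphi$ of relevant logic we assign $\cL$-formulas $\varphi^X$ and $\varphi^0$. They describe its truth in $X^\flat$ at the points of $X$ and at $0$ respectively. For a letter $P$, take a new letter $P'$ and put $(P\ov x)^X=P\ov x$ and $(P\ov x)^0=\E P'\ov x$. Both translations commute with $\wedge,\vee,\neg$ and the quantifiers. Treat $\varphi\to\psi$ as $\neg(\varphi\circ\neg\psi)$, and put
\begin{align*}
(\varphi\circ\psi)^0&=(\varphi^0\wedge\psi^0)\vee\E(\varphi^X\wedge\psi^X),\\
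(\varphi\circ\psi)^X&=(\varphi^0\wedge\psi^X)\vee(\varphi^X\wedge\psi^0)\vee(\varphi^X\wedge\psi^X)
\vee\bigvee_{i=1}^{3}\big(\Diamond_i(\varphi^X,\psi^X)\vee\Diamond_i(\psi^X,\varphi^X)\big).
\end{align*}
The truth value of $\varphi^0$ does not depend on the world.

If $\varphi_1,\dots,\varphi_k/\varphi_0$ is sound, then by Lemma \ref{lem:flat} the rule $\varphi_1^0,\dots,\varphi_k^0/\varphi_0^0$ is sound on $\G_3$. By Corollary \ref{cor:obey}, there is an $N$ such that $\M_N$, with the letters $P'$ interpreted as empty, obeys the translated rules. Substituting $\psi$ for $P$ in the original rule amounts to substituting $\psi^X$ for $P$ and $\psi^0$ for $P'$ in its translation. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:relevant}]
Let $W=\{1,\dots,5\}$, with all triples related, and let $F=W\times\mathbb{Z}_2$. A triple in $F$ whose labels are $3,4,5$ in some order is related if the bits attached to $3$ and $5$ differ. Any other triple is related if its three bits are equal. The first projection is a template. Its relations are invariant under permuting coordinates, and hence so is the relation of $\M_N$.

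In $\M_N$, let $P_\lambda$ say that the label is $\lambda$, and let the nullary letter $A_0$ hold everywhere. For $1\leq j\leq N$, let $A_j\ov c$ say that $\ov c$ is an alive path. Let $S_i\ov c$ say that $\ov c$ is an alive path of length $N$ whose colour has bit $i$.

Write $A$ and $S_i$ for $A_N\ov x$ and $S_i\ov x$. Let $\Theta_N$ be the conjunction of the universal closures of the following formulas, where $j<N$ and $i\in\mathbb{Z}_2$:
\begin{enumerate}
\item[(R1)] $P_\lambda\to A_0$ and $(P_2\circ P_4)\to A_0$;
\item[(R2)] $A_j\ov x\to\exists y\,A_{j+1}\ov xy$ and $(A_{j+1}\ov xy\to A_{j+1}\ov xz)\vee(A_{j+1}\ov xz\to A_{j+1}\ov xy)$;
\item[(R3)] $A\to S_0\vee S_1$;
\item[(R4)] $((P_1\wedge A)\circ S_i)\wedge A\to S_i$;
\item[(R5)] $((P_2\wedge S_i)\circ A)\wedge A\to S_i$;
\item[(R6)] $((P_3\wedge S_i)\circ(P_4\wedge A))\wedge P_5\wedge A\to S_{i+1}$.
\end{enumerate}
Let $\Psi_N$ be
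\[
\big(((P_1\circ P_2)\wedge P_3)\circ P_4\big)\wedge P_5\to\exists\ov x\,(S_0\wedge S_1).
\]

\emph{The formula $\neg\Theta_N\vee\Psi_N$ is not true in $\M_N^\flat$.} The fusion $P_2\circ P_4$ fails at $0$, since no world has two labels. This gives (R1). Clauses (R2) and (R3) hold as before. An antecedent of (R4)--(R6) can be witnessed only by a triple of worlds of $\M_N$ at all of which the leaf is alive. Such a triple is constant or related in $\M_N$, and in (R6) it cannot be constant. So these clauses hold by the definition of $F$. Thus $\Theta_N$ holds at $0=0^*$.

By Lemma \ref{lem:realize}.3, the antecedent of $\Psi_N$ holds at every world with label $5$. Its consequent holds nowhere. So $\Psi_N$ fails at $0$.

\emph{The formula $\neg\Theta_N\vee\Psi_N$ is true in every Routley--Meyer model.} If $0\not\models\neg\Theta_N$, then $0^*\models\Theta_N$, and so $0\models\Theta_N$. Suppose that $w_5$ satisfies the antecedent of $\Psi_N$. Then there are worlds $w_\lambda\models P_\lambda$ with $Rw_1w_2w_3$ and $Rw_3w_4w_5$. By \eqref{eq:assoc} there is a world $v$ with $Rw_2w_4v$ and $Rw_1vw_5$.

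By (R1), all six worlds satisfy $A_0$. By (R2) and the induction in the proof of Lemma \ref{lem:hom}, some tuple $\ov c$ satisfies $A_N$ at all six. By (R3), $w_2\models S_i\ov c$ for some $i$. Now (R4) gives $w_3\models S_i\ov c$, and then (R6) gives $w_5\models S_{i+1}\ov c$. On the other hand, (R5) gives $v\models S_i\ov c$, and then (R4) gives $w_5\models S_i\ov c$. Hence $0\models\Psi_N$.

The theorem now follows from Lemma \ref{lem:flatobey}.
\end{proof}

The rules were used only through their soundness on $\G_3^\flat$, where negation is Boolean and the constant $\mathbf{t}$ holds just at $0$. So the same proof applies to calculi which also use Boolean negation and $\mathbf{t}$, with $\mathbf{t}^X=\bot$ and $\mathbf{t}^0=\top$.

\section{Conclusions and further directions}\label{sec:concl}

\paragraph{Contributions.} Confluence, density and associativity each cost one structural rule in propositional logic. We have shown that, once the quantifiers range over a constant domain, each of them needs infinitely many. This settles in the negative the finite axiomatizability of the constant-domain semantics of $\mathbf{S4.2}$, $\mathbf{KC}$ and $\mathbf{R}$. Among the Lemmon--Scott logics, and in the intervals from $\mathbf{IPC}$ to $\mathbf{KC}$ and from $\mathbf{S4}$ to $\mathbf{S4.2}$, a finite calculus exists only where the modular one is already complete.

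\paragraph{The scope of the results.} Our rules are closed under uniform substitution and preserve truth in each intended model. The theorems do not apply to rules which require a fresh predicate letter, or to calculi whose sequents name several worlds at once. Labelled calculi are of the second kind, and they do handle geometric frame conditions together with constant domains by finitely many rules \cite{NvP}. So the two formalisms, both of which cover all propositional Lemmon--Scott logics, differ in strength at the first-order level.

\paragraph{A general dichotomy?} The proof of Proposition \ref{prop:stable} needs the freedom to meet each existential frame requirement with a new world at which all the leaves considered so far are dead. Uniqueness conditions and universal conditions can remove this freedom. We leave open which sets of analytic rules have constant-domain logics with a finite calculus.

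\paragraph{Expanding domains.} Constancy of the domain is used in Lemma \ref{lem:hom} to compare individuals supplied by different worlds. With expanding domains this step fails, and the corresponding classification requires a different argument.

\begin{thebibliography}{99}

\bibitem{DFO} S.~Balco, G.~Greco, A.~Kurz, A.~Moshier, A.~Palmigiano and A.~Tzimoulis. First order logic properly displayed. arXiv preprint, 2021.

\bibitem{Cresswell} M.~J.~Cresswell. Incompleteness and the Barcan formula. \emph{Journal of Philosophical Logic} 24, 1995.

\bibitem{Fine} K.~Fine. Incompleteness for quantified relevance logics. In \emph{Directions in Relevant Logic}. Kluwer, 1989.

\bibitem{Ghilardi89} S.~Ghilardi. Presheaf semantics and independence results for some non-classical first-order logics. \emph{Archive for Mathematical Logic} 29, 1989.

\bibitem{Ghilardi91} S.~Ghilardi. Incompleteness results in Kripke semantics. \emph{Journal of Symbolic Logic} 56, 1991.

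\bibitem{GoKa} V.~Goranko and B.~Kapron. The modal logic of the countable random frame. \emph{Archive for Mathematical Logic} 42, 2003.

\bibitem{Goernemann} S.~G\"ornemann. A logic stronger than intuitionism. \emph{Journal of Symbolic Logic} 36, 1971.

\bibitem{GMPTZ} G.~Greco, M.~Ma, A.~Palmigiano, A.~Tzimoulis and Z.~Zhao. Unified correspondence as a proof-theoretic tool. \emph{Journal of Logic and Computation} 28, 2018.

\bibitem{HH} R.~Hirsch and I.~Hodkinson. \emph{Relation Algebras by Games}. North-Holland, 2002.

\bibitem{HC} G.~E.~Hughes and M.~J.~Cresswell. \emph{A New Introduction to Modal Logic}. Routledge, 1996.

\bibitem{Kracht} M.~Kracht. Power and weakness of the modal display calculus. In \emph{Proof Theory of Modal Logic}. Kluwer, 1996.

\bibitem{KuMa} A.~Kurucz and S.~Marcelino. Non-finitely axiomatisable two-dimensional modal logics. \emph{Journal of Symbolic Logic} 77, 2012.

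\bibitem{Monk} J.~D.~Monk. Nonfinitizability of classes of representable cylindric algebras. \emph{Journal of Symbolic Logic} 34, 1969.

\bibitem{NvP} S.~Negri and J.~von Plato. \emph{Proof Analysis}. Cambridge University Press, 2011.

\bibitem{RM} R.~Routley and R.~K.~Meyer. The semantics of entailment. In \emph{Truth, Syntax and Modality}. North-Holland, 1973.

\bibitem{ShSk} V.~Shehtman and D.~Skvortsov. Semantics of non-classical first order predicate logics. In \emph{Mathematical Logic} (P.~Petkov, ed.). Plenum, 1990.

\bibitem{Shimura} T.~Shimura. Kripke completeness of some intermediate predicate logics with the axiom of constant domain and a variant of canonical formulas. \emph{Studia Logica} 52, 1993.

\bibitem{Skvortsov} D.~Skvortsov. Not every ``tabular'' predicate logic is finitely axiomatizable. \emph{Studia Logica} 59, 1997.

\bibitem{TanakaOno} Y.~Tanaka and H.~Ono. Rasiowa--Sikorski lemma and Kripke completeness of predicate and infinitary modal logics. In \emph{Advances in Modal Logic}, vol.~2. CSLI, 2001.

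\end{thebibliography}

\end{document}
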